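\documentclass{amsart}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\dg}{\mathrm{deg}}
\newcommand{\ch}{\mathrm{char}}

\begin{document}

\title[A period method for $GL(3)\times GL(2)$ shifted sums]{A period method for $GL(3)\times GL(2)$ shifted convolution sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1(1,m)$ and $\lambda_2(m)$ be the Hecke eigenvalues of cusp forms $\pi_1$ for $SL(3,\Z)$ and $\pi_2$ for $SL(2,\Z)$, and let $V$ be a smooth bump function. We prove that
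$$
\sum_{m=1}^\infty\lambda_1(1,m)\lambda_2(m+h)V\left(\frac{m}{X}\right)\ll X^{1-\frac{2}{25}+\varepsilon}
$$
uniformly for $|h|\leq X$. The best published saving in the exponent is $1/22$.
\end{abstract}

\subjclass{11F30, 11F66, 11F70}
\keywords{Maass forms, shifted convolution sum, automorphic periods}

\maketitle

\section{Introduction}

Estimates for correlations of Hecke eigenvalues are a basic tool in the analytic theory of $L$-functions. When both sequences come from $GL(2)$, the correlation has a spectral expansion, an idea going back to Selberg \cite{Se}. Much less is known in higher rank.

Let $\pi_1$ be a Hecke--Maass cusp form for $SL(3,\Z)$ with normalized coefficients $\lambda_1(m_1,m_2)$. Let $\pi_2$ be a holomorphic or Maass Hecke cusp form for $SL(2,\Z)$ with normalized coefficients $\lambda_2(m)$. For a smooth function $V$ supported in $[1,2]$ put
$$
D_h(X)=\sum_{m=1}^\infty\lambda_1(1,m)\lambda_2(m+h)V\left(\frac{m}{X}\right).
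$$
For $|h|\le X$ the trivial bound is $X^{1+\varepsilon}$. Munshi \cite{Mu} obtained the first power saving, using Jutila's circle method with factorizable moduli. The saving in the exponent is stated as $1/20$ in his preprint, and becomes $1/26$ after a correction to a character sum estimate (see \cite{X}). Xi \cite{X} improved it to $1/22$. With the divisor function in place of $\lambda_2$, Blomer and Li \cite{BL} saved $1/42$, and Hu and L\"u \cite{HL} recently reached $1/22$. Stronger results are known with $\tau_3$ in place of $\lambda_1$ (see \cite{P}, \cite{T}), but they depend on opening the divisor function. We prove the following.

\begin{theorem}\label{main}
There is an absolute constant $A$ such that for every integer $h\geq -X$,
$$
D_h(X)\ll_{\pi_1,\pi_2,V,\varepsilon}\left(2+\frac hX\right)^AX^{1-\frac{2}{25}+\varepsilon}.
$$
In particular $D_h(X)\ll X^{\frac{23}{25}+\varepsilon}$ uniformly for $-X\le h\leq X^{1+o(1)}$.
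\end{theorem}

We do not use the circle method. Instead we majorize $|D_h(X)|^2$ by a mean square over the shifts congruent to $h$ modulo $r$, whose expected size is $X^2/r$. We establish this size, up to $X^\varepsilon$, for a suitable $r\asymp X^{4/25}$. The mean square is a period over $SL(2)\ltimes\mathbb G_a^2$, in which $\pi_1$ enters through a family of vectors $k_B$ indexed by the flags modulo $r$. Cauchy's inequality removes $\pi_2$ and leaves a quartic form in the $k_B$. At each prime dividing $r$ this form can be estimated in two ways, by pairing the four factors differently. We use one estimate at a quarter of the primes and the other at the rest, and this saves more than either estimate alone (see Lemma \ref{key} and Remark \ref{split}). The argument needs an essentially optimal bound for the $L^4$ norm of $k_B$, which we secure by building $r$ from many small primes.

Several ingredients are borrowed. The use of positivity in a residue class follows Luo, Rudnick and Sarnak \cite{LRS}. Bounding periods by Cauchy's inequality and equidistribution comes from Venkatesh \cite{V} and Michel--Venkatesh \cite{MV}. Regrouping a product of four automorphic functions is central to \cite{MV} and to Bernstein--Reznikov \cite{BR}. Treating two factors of the modulus differently is in the spirit of \cite{HB} and \cite{Mu}.

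One expects $D_h(X)\ll X^{1/2+\varepsilon}$, and we remain far from this. Even the expected bound in Lemma \ref{key} would only give the saving $1/12$.

\section{Preliminaries}

\subsection{Notation}

Let $G=PGL(3)$, $K_p=G(\Z_p)$ and $K=\prod_pK_p$. Give $[G]=G(\Q)\backslash G(\A)$, and similar quotients, the invariant probability measure, and write $\|\cdot\|$ for the $L^2$ norm. The group $G(\A)$ acts on functions by right translation. We regard $\pi_1$ and $\pi_2$ as cuspidal representations of $G(\A)$ and $PGL(2,\A)$, unramified at every prime. If $\phi$ is $K$-fixed and $\Lambda=\gamma\Z^3$ with $\gamma\in GL(3,\Q)$, then $\phi_\Lambda$ denotes the translate of $\phi$ by the finite part of $\gamma$. We use the same notation for lattices over $\Z_p$, and in rank two.

The symbol $\E$ denotes an average over a finite set, and $e_q(x)=e(x/q)$. We fix a large integer $J$, on which implied constants may depend, and take $X$ large. The moduli $r$ and $d$ below are squarefree with at most $J$ prime factors.

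A \emph{flag} modulo $r$ is a pair $B=(x,y)$ of free direct summands $x\subset y$ of $(\Z/r\Z)^3$, of ranks one and two. We think of a point on a line in the projective plane. The set of flags is $\B(r)=\prod_{p|r}\B(p)$, and $|\B(r)|\asymp r^3$. Let $\Lambda_x\subset\Lambda_y$ be the preimages of $x$ and $y$ in $\Z^3$.

There are $n_p=p^2+p+1$ points $x$ modulo $p$. Choose $g_x\in G(\Q_p)$ carrying $\Z_p^3$ to $\Lambda_x\otimes\Z_p$, and for $K_p$-fixed $\Phi$ put
$$
T_p\Phi=\E_x\,g_x\Phi .
$$
On an unramified representation with (suitably normalized) Satake parameters $\alpha_i$, the eigenvalue of $T_p$ is $p(\alpha_1+\alpha_2+\alpha_3)/n_p$.

\subsection{Preliminaries on the spectrum of $PGL(3)$}

Langlands' spectral decomposition and the description of the residual spectrum \cite{MW} give an invariant orthogonal decomposition
$$
L^2([G])=L^2_{\gen}\oplus L^2_{\dg}\oplus L^2_{\ch},\qquad \Phi=\Phi^{\gen}+\Phi^{\dg}+\Phi^{\ch}.
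$$
The first space is a direct integral of representations that are cuspidal or unitarily induced from cuspidal data. The second is a direct integral of the representations $I(\omega)$ induced from the unitary characters $(\omega\circ\det)\otimes\omega^{-2}$ of $GL(2)\times GL(1)$. The third is spanned by the characters $\omega\circ\det$ with $\omega^3=1$. In the first two spaces $|\alpha_i|\leq p^{1/2}$, by Jacquet and Shalika \cite{JS} and by inspection respectively. Hence
\begin{align}\label{gap}
\|T_p\Phi\|\leq 3p^{-1/2}\|\Phi\|\qquad\text{if }\Phi^{\ch}=0.
\end{align}

On average over $p$ the generic part does better. Fix a smooth $K$-fixed vector $\phi\in\pi_1$. Call $\Phi$ \emph{admissible of level $q$} if it is a linear combination of products $\phi_\Lambda\overline{\phi_{\Lambda'}}$ with $q\Z^3\subset\Lambda,\Lambda'\subset\Z^3$, whose coefficients have absolute sum at most $X$.

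\begin{lemma}\label{hecke}
Let $\Phi$ be admissible of level $q\leq X$. Then $\Phi^{\ch}$ is constant, and for $2\le Y\leq X$,
$$
\sum_{\substack{Y<p\leq 2Y\\ p\nmid q}}\|T_p\Phi^{\gen}\|^2\ll_{\phi,\varepsilon}\frac{X^\varepsilon}{Y}\left(\|\Phi\|^2+X^{-1}\right).
$$
\end{lemma}

Indeed, $\Phi$ is orthogonal to $\omega\circ\det$ unless $\pi_1\otimes\omega\cong\pi_1$. In that case $\omega$ is unramified at every prime, hence trivial.

For the second claim we use the uniform Rankin--Selberg bound of Brumley \cite{Br} and Li \cite{L}: a unitary cuspidal representation of $GL(n)$, $n\le3$, with analytic conductor $C$ and Hecke eigenvalues $a(p)$ satisfies $\sum_{p\leq Y}|a(p)|^2\ll Y(CY)^{\varepsilon}$. If $\mu$ is the spectral measure of $\Phi^{\gen}$, our sum is therefore $\ll Y^{\varepsilon-1}\int C^\varepsilon d\mu$. On the support of $\mu$ we have $C\ll q^{O(1)}(1+|c_2|+|c_3|)^2$, where $c_2,c_3$ are the eigenvalues of the two Casimir operators. All derivatives of $\phi$ are bounded, so $\int C\,d\mu\ll X^{O(1)}$. H\"older's inequality gives $\int C^\varepsilon d\mu\ll X^{O(\varepsilon)}\|\Phi\|^{2-2\varepsilon}$, and the lemma follows.

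\medskip

Next fix a prime $p\geq37$ and a flag $(x,y)$ modulo $p$. Let $K_x$ and $K_y$ be the stabilizers in $G(\Q_p)$ of the homothety classes of $\Lambda_x$ and $\Lambda_y$. Let $E$, $E_x$, $E_y$ denote averaging over $K_p$, $K_x$, $K_y$.

\begin{lemma}\label{edge}
Suppose $\Phi\in L^2([G])$ is fixed by $K_x\cap K_y$.
\begin{itemize}
\item[(i)] If $\Phi^{\ch}=0$, then $\|E\Phi\|\leq 4p^{-1/2}\|\Phi\|$.
\item[(ii)] If $\Phi^{\gen}=0$, then $\|\Phi\|^2\leq 2\|E_x\Phi\|^2+2\|E_y\Phi\|^2$.
\end{itemize}
\end{lemma}

For (i), write $\Phi=E_x\Phi+\Phi'$. We have $E_x\Phi=g_x\Phi_0$ with $\Phi_0$ fixed by $K_p$, so $EE_x\Phi=T_p\Phi_0$, and \eqref{gap} applies. The $K_x$-translates of $\Phi'$ are indexed by the $n_p$ points of $\Lambda_x/p\Lambda_x$, with $\Phi'$ corresponding to $p\Lambda_y/p\Lambda_x$. They sum to zero and are permuted doubly transitively, so their mutual inner products are $\leq0$. The average of $\Phi'$ over $K_p\cap K_x$ is the mean of $p+1$ of them. Hence $\|E\Phi'\|^2\leq\|\Phi'\|^2/(p+1)$, which proves (i).

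It suffices to check (ii) in the local components of the characters and of the $I(\omega)$. For characters it is clear. The group $K_x\cap K_y$ has two orbits on $\mathbb P^2(\Q_p)$, and contains a compact split torus fixing a point of each. So its fixed space in $I(\omega_p)$ is zero if $\omega_p$ is ramified, and two-dimensional otherwise. In the latter case it contains unit vectors fixed by $K_x$ and by $K_y$. Their inner product has the same modulus as the eigenvalue of $T_p$, which is at most $3p^{-1/2}\le 1/2$. This proves (ii).

\subsection{Preliminaries on the mirabolic subgroup}

Let $H\subset G$ consist of the matrices
$$
\eta=\begin{pmatrix}\bar\eta&z\\0&1\end{pmatrix},\qquad \bar\eta\in SL(2).
$$
We identify $SL(2)$ with the subgroup $z=0$, and call the elements with $\bar\eta=1$ \emph{translations}. Let $K_0(r)\subset K$ be the subgroup with bottom row $\equiv(0,0,*)\bmod r$. Put $\zeta_w=\diag(w,w,1)\in G(\R)$, and fix a compact set $\Omega\subset G(\R)$.

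\begin{lemma}\label{restrict}
If $\Xi\geq0$ is a $K_0(r)$-fixed function on $[G]$ and $w\asymp 1/r$, then
$$
\int_\Omega\int_{[H]}\Xi(\eta\zeta_wb)\,d\eta\,db\ll\|\Xi\|.
$$
\end{lemma}

To see this, identify $[G]/K_0(r)$ with $\Gamma_0(r)\backslash SL(3,\R)$, which has Haar volume $\asymp r^2$. Identify $H(\R)\backslash SL(3,\R)$ with $\R^3\setminus\{0\}$ through the bottom row. The bottom row of $\zeta_w$ becomes $(0,0,w^{-2/3})$. So the integral is
$$
\ll w^2\int_{\Gamma_0(r)\backslash SL(3,\R)}\Xi(g)\mathcal N(g)\,dg\ll\|\Xi\|\,\|\mathcal N\|,
$$
where $\mathcal N(g)$ counts the primitive rows $\nu\equiv(0,0,*)\bmod r$ with $|\nu g|\ll r^{2/3}$. These $\nu g$ are primitive vectors of the lattice $\Z^3\diag(r,r,1)g$, of covolume $r^2$. After rescaling, this lattice is distributed according to the invariant measure on unimodular lattices. By Rogers' formula \cite{R}, the number of primitive vectors of a unimodular lattice in a fixed ball of $\R^3$ has finite second moment. Thus $\|\mathcal N\|\ll1$.

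\section{Reduction to a period}

\subsection{Choosing the test vectors}

The series $\sum\lambda_1(1,m)\lambda_2(m)m^{-u}$ is the entire function $L(u,\pi_1\times\pi_2)$ times an Euler product converging absolutely for $\operatorname{Re}u>1/2$. Hence $D_0(X)\ll X^{1/2+\varepsilon}$. For $h>X^2$ the theorem is trivial. So we assume that $h\neq0$ and $-X\le h\leq X^2$.

Let $N\subset H$ be the group of upper triangular unipotent matrices $n=(x_{ij})$. Let $\phi\in\pi_1$ and $f\in\pi_2$ be smooth vectors, spherical at all primes, with archimedean Whittaker functions $W_\phi$ and $W_f$. For real $g,g'$ set
$$
\mathcal W(g,g')=\int_{N(\Z)\backslash N(\R)}\phi(ng)f(\bar ng')e(hx_{12}-x_{23})\,dn .
$$
Put $a=\diag(1/X,1,1)$ and $a'=\diag(1/X,1)$. The Fourier expansions (see \cite{G}) give
$$
\mathcal W(a,a')=\sum_{m\neq0,-h}\frac{\lambda_1(1,|m|)\lambda_2(|m+h|)}{|m|\,|m+h|^{1/2}}\,
W_\phi\left(\diag\left(\tfrac mX,1,1\right)\right)W_f\left(\diag\left(-\tfrac{m+h}X,1\right)\right).
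$$
The Kirillov model of a generic unitary representation contains all smooth equivariant functions of compact support modulo the unipotent subgroup \cite[\S3]{JS}. So we may fix $\phi$ with $W_\phi(\diag(y,1,1))=y$ on $[1,2]$. We choose $f$ with
$$
W_f(\diag(-y,1))=y^{1/2}V(y-h/X)\qquad(y>0),
$$
and $W_f(\diag(y,1))=0$ for $y>0$. As $h\geq-X$, this function vanishes to infinite order at $0$, uniformly in $h$. A dyadic partition then shows that $f$ is smooth, and that each fixed derivative of $f$ is $\ll(2+h/X)^{O(1)}$. With these choices $\mathcal W(a,a')=X^{-3/2}D_h(X)$.

Now apply the Sobolev inequality to $\mathcal W$ near $(a,a')$. Its derivatives are functions of the same kind, attached to derivatives of $\phi$ and $f$. We keep the pair of derivatives giving the largest term and rename it $(\phi,f)$. Thus, for fixed compact sets $\Omega\subset G(\R)$ and $\Omega'\subset SL(2,\R)$,
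\begin{align}\label{sob}
X^{-3}|D_h(X)|^2\ll\int_\Omega\int_{\Omega'}|\mathcal W(ab'b,a'b')|^2\,db'\,db .
\end{align}
Here $\phi$ belongs to a finite set depending only on $\pi_1$, and $\|f\|_\infty\ll(2+h/X)^A$.

\subsection{Setting up the period}

Let $(r,h)=1$, and let $s\nmid r$ be a prime. For $B=(x,y)\in\B(r)$ put
$$
k_B=r^{-1/2}\sum_{\substack{\Lambda+r\Z^3=\Lambda_x\\ \Lambda\cap r\Z^3=r\Lambda_y}}\phi_\Lambda .
$$
The sum has $r$ terms. Each lattice $\Lambda$ with $\Z^3/\Lambda\cong\Z/r^2\Z\times\Z/r\Z$ occurs for exactly one $B$. Clearly $\kappa k_B=k_{\kappa B}$ for $\kappa\in K$. For $\theta\in\mathbb P^1(\Z/r\Z)$ let $f_\theta$ be the translate of $f$ attached to the preimage of $\theta$ in $\Z^2$.

For $z\in(\Z/r\Z)^2$ let $B(z,\theta)$ be the flag with point $(z,1)$ and line spanned by $(z,1)$ and $(\theta,0)$. For a row vector $c\in(\Z/r\Z)^2$ set
$$
\hat k(c,\theta)=\E_z\,k_{B(z,\theta)}\,e_r(-cz).
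$$
Write $[\theta,\theta']$ for the determinant of two columns, put $\xi\equiv-h\bar s^2\bmod r$, and define
\begin{align}\label{defF}
\mathcal F(g,g')=\frac1{r^2}\sum_{\theta,\theta'}f_\theta(g')\overline{f_{\theta'}(g')}\;\sideset{}{^\star}\sum_c\hat k(c,\theta)(g)\,\overline{\hat k(c,\theta')(g)}\;e_r\left(\frac{\xi[\theta,\theta']}{c\theta\cdot c\theta'}\right).
\end{align}
The star means that the denominator is a unit, and division is modulo $r$. For primitive $c$ choose a row $c^*$ such that $c^*,c$ are the rows of a matrix in $SL(2,\Z/r\Z)$. Then
$$
\mathcal F=\sum_{c\ \text{primitive}}|\Psi_c|^2,\qquad
\Psi_c(g,g')=\frac1r\;\sideset{}{^\star}\sum_{\theta}\hat k(c,\theta)(g)\,f_\theta(g')\,e_r\left(\frac{\xi c^*\theta}{c\theta}\right).
$$
In particular $\mathcal F\geq0$. Let $w=rs(r/X)^{1/2}$. With $T_s$ acting on the first variable, our period is
$$
\mathcal I=\int_\Omega\int_{[H]}(T_s\mathcal F)(\eta\zeta_wb,\bar\eta)\,d\eta\,db .
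$$

We bound $\mathcal I$ from below. In $T_s$ keep only the $s^2$ points $(z,1)$. They are permuted by translations in $H(\Z_s)$, so each contributes the same amount as $g_0=\diag(s,s,1)\in G(\Q_s)$. Similarly $SL(2,\hat\Z)$ permutes the $|\Psi_c|$ transitively. Hence, with $c_0=(0,-\bar s)$ and $\Psi=g_0\Psi_{c_0}$,
$$
\mathcal I\gg r^2\int_\Omega\int_{[H]}|\Psi(\eta\zeta_wb,\bar\eta)|^2\,d\eta\,db.
$$
Extend $e(\cdot)$ to the standard character of $\A/\Q$. Put $\psi(n)=e(x_{23}/rs-hx_{12}/r)$ and
$$
\Psi^\psi(g,g')=\int_{[N]}\Psi(ng,\bar ng')\overline{\psi(n)}\,dn.
$$
Let $N'=N\cap SL(2)$. Apply Parseval on the translations and unfold the nonzero frequencies, which form one $SL(2,\Q)$-orbit. Then apply Bessel's inequality on $[N']$. This bounds the integral over $[H]$ from below by the integral of $|\Psi^\psi(g'\zeta_wb,g')|^2$ over $g'\in N'(\A)\backslash SL(2,\A)$. The integrand is right invariant under the elements of $SL(2,\hat\Z)$ with bottom row $\equiv(0,1)\bmod r$, a subgroup of index $\asymp r^2$. Therefore
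\begin{align}\label{unfold}
\mathcal I\gg\int_\Omega\int_{N'(\R)\backslash SL(2,\R)}|\Psi^\psi(g'\zeta_wb,g')|^2\,dg'\,db .
\end{align}

It remains to compute $\Psi^\psi$. Let $\theta_0=(0,1)^t$ and $\Lambda_0=\diag(r^2,r,1)\Z^3$. The lattices in $k_{B(0,\theta_0)}$ are the $r$ images of $\Lambda_0$ under the matrices $n$ with $x_{12}=x_{23}=0$ and $r\mid x_{13}$. Taking $c_0^*=(-s,0)$, we find that
$$
\Psi_{c_0}=r^{1/2}\int e_r(\bar sx_{23}-hx_{12})\;n\phi_{\Lambda_0}\otimes\bar nf_{\theta_0}\,dn,
$$
where $n$ runs over $\prod_{p|r}N(\Z_p)$. The weight here is exactly $\overline{\psi(n)}$. So at real points $\Psi^\psi$ is $r^{1/2}$ times the $\psi$-coefficient of $g_0\phi_{\Lambda_0}\otimes f_{\theta_0}$. Using left invariance under the rational matrices $\delta=\diag(r^2s,rs,1)$ and $\delta'=\diag(r,1)$, we get
$$
\Psi^\psi(g,g')=r^{1/2}\,\mathcal W(\delta^{-1}g,\delta'^{-1}g').
$$
In \eqref{unfold} substitute $g'=\diag((r/X)^{1/2},(X/r)^{1/2})b'$. This multiplies the measure by $X/r$, and turns the arguments of $\mathcal W$ into $(ab'b,a'b')$. Comparing with \eqref{sob}, we obtain the following.

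\begin{lemma}\label{lower}
We have $|D_h(X)|^2\ll X^2\,\mathcal I$.
\end{lemma}

\section{Estimation of $\mathcal I$}

\subsection{Choosing the modulus $r$}

Put $P=X^{4/(25J)}$. We write $U\lesssim U'$ if $U\ll P^{C}U'$ with an absolute constant $C$. From now on $\varepsilon$ is small in terms of $J$, so that $X^{O(J\varepsilon)}\lesssim1$.

For $B=(x,y)\in\B(d)$ let
$$
\tilde k_B=d^{-1/2}\sum_{\substack{d\Lambda_y\subset\Lambda\subset\Lambda_x\\ [\Lambda_x:\Lambda]=d}}\phi_\Lambda .
$$
At a prime $p$ this sum has one more term than the sum defining $k_B$, namely $\Lambda=p\Z^3$. Hence for $B\in\B(r)$,
\begin{align}\label{incl}
k_B=\sum_{\ell|r}\mu(\ell)\ell^{-1/2}\,\tilde k_{B\bmod r/\ell}.
\end{align}

\begin{lemma}\label{L4}
There is a product $r$ of $J$ distinct primes $p\in(P,2P]$, each satisfying $p\nmid h$ and $|\lambda_1(1,p)|\leq X^\varepsilon$, such that $\|\tilde k_B\|_{L^4}\lesssim1$ for all $d|r$ and $B\in\B(d)$.
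\end{lemma}

The norm depends only on $d$, so we take $B$ to be the standard flag and put $\Phi_d=|\tilde k_B|^2$. We first show that for every $d$ composed of primes exceeding $P$,
\begin{align}\label{nongen}
\|\Phi_d-\Phi_d^{\gen}\|\ll1 .
\end{align}
Let $p|d$, and let $\phi'\in\pi_1$ be $K_p$-fixed. The sublattices $M\subset\Lambda_x$ of index $p$ form a projective plane. Those containing $p\Lambda_y$ form a line in it, and $E_x$ averages over all lines. Therefore
\begin{align*}
E_x\Big|p^{-1/2}\sum_{M\supset p\Lambda_y}\phi'_M\Big|^2
&=\frac1{pn_p}\Big(p\sum_M|\phi'_M|^2+\Big|\sum_M\phi'_M\Big|^2\Big)\\
&=\E_M|\phi'_M|^2+\frac{p|\lambda_1(1,p)|^2}{n_p}|\phi'_{\Lambda_x}|^2 .
\end{align*}
The last coefficient is at most $9$. The same computation applies to $E_y$, with the lattices containing $p\Lambda_y$ with index $p$. So if we apply one of $E_x$, $E_y$ at each $p|d$, then $\Phi_d$ becomes a function bounded by $O(\|\phi\|_\infty^2)$. Now \eqref{nongen} follows from Lemma \ref{edge}(ii), used at each $p|d$.

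Next let $p\nmid d$. We have $\Phi_{dp}=p^{-1}|\sum_{i=1}^{p+1}g_i\tilde k_B|^2$ with $g_i\in G(\Q_p)$, where the lattices $g_i\Z_p^3$ are distinct and contain a common lattice with index $p$. All pairs of such lattices are equivalent under $G(\Q_p)$, and the lattices in the definition of $T_p$ are of the same kind. Expanding $\|T_p\Phi_d\|^2$ therefore shows that for $i\neq j$,
$$
\|g_i\tilde k_B\cdot g_j\tilde k_B\|^2=\langle g_i\Phi_d,g_j\Phi_d\rangle\leq2\|T_p\Phi_d\|^2 .
$$
By the triangle inequality and \eqref{nongen},
\begin{align}\label{step}
\|\Phi_{dp}\|\ll\|\Phi_d\|+p\|T_p\Phi_d^{\gen}\|+p .
\end{align}

We now pick the primes one at a time. Suppose those chosen so far have product $r_0$. Each $\Phi_d$ with $d|r_0$ is admissible of level $r_0^2$. By Lemma \ref{hecke}, at least half of the primes $p\in(P,2P]$ satisfy
$$
p\|T_p\Phi_d^{\gen}\|\ll X^\varepsilon(\|\Phi_d\|+1)\qquad\text{for all }d|r_0 .
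$$
Only $O(1)$ of them divide $hr_0$, and by Rankin--Selberg theory a negligible proportion have $|\lambda_1(1,p)|>X^\varepsilon$. Take any of the remaining ones. Then \eqref{step} gives $\|\Phi_{dp}\|\ll X^\varepsilon(\|\Phi_d\|+P)$. After $J$ steps we have $\|\Phi_d\|\ll PX^{J\varepsilon}$ for all $d|r$, which proves the lemma.

We fix this $r$ for the rest of the paper. Note that $r\asymp X^{4/25}$.

\subsection{Averaging over part of the modulus}

If $r=d_1d_2d_3$, we write a flag modulo $r$ as a triple of flags. The next lemma says that averaging over the first component makes the $k_B$ nearly orthogonal in the second.

\begin{lemma}\label{partial}
Let $r=d_1d_2d_3$ and $C\in\B(d_3)$. Then
$$
\E_{B_2,B_2'\in\B(d_2)}\left\|\E_{B_1\in\B(d_1)}k_{B_1,B_2,C}\,\overline{k_{B_1,B_2',C}}\right\|^2\lesssim\frac1{d_1}+\frac1{d_2^3}.
$$
\end{lemma}

The inner average is obtained from the product with one fixed $B_1$ by applying $E$ at each $p|d_1$. Consider first its component orthogonal to $L^2_{\ch}$. Expand the two factors by \eqref{incl}, with indices $\ell$ and $\ell'$. Each resulting term has norm $\lesssim(\ell\ell')^{-1/2}$ by Lemma \ref{L4}. Lemma \ref{edge}(i) applies to it at every $p|d_1$ with $p\nmid\ell\ell'$. So this component has norm $\lesssim d_1^{-1/2}$.

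By Lemma \ref{hecke} the remaining component is the constant $\langle k_{B_1,B_2,C},k_{B_1,B_2',C}\rangle$. Its mean square is $\lesssim d_2^{-3}$, provided that
\begin{align}\label{gram}
\sum_{B'\in\B(r)}|\langle k_B,k_{B'}\rangle|\lesssim1 .
\end{align}
The inner product $\langle\phi_\Lambda,\phi_{\Lambda'}\rangle$ is $\|\phi\|^2$ times a product of spherical functions. By their integral representation \cite{Mac}, these are majorized by the positive spherical functions $\sigma_p$ with parameters $|\alpha_i|$, where the $\alpha_i$ are the Satake parameters of $\pi_1$. Let $t=\diag(p^2,p,1)$. The functional equation of spherical functions gives
$$
\int_{K_p}\sigma_p(t^{-1}\kappa t)\,d\kappa=\sigma_p(t)^2.
$$
There are $O(r^4)$ lattices $\Lambda'$, so the left side of \eqref{gram} is $\ll\prod_{p|r}p^4\sigma_p(t)^2$. Multiplying $T_p$ by its adjoint in the Hecke algebra gives
$$
\frac1{n_p}+\Big(1-\frac1{n_p}\Big)\sigma_p(t)=\frac{p^2}{n_p^2}\sum_i|\alpha_i|\sum_i|\alpha_i|^{-1}.
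$$
Since $|\alpha_i|^{\pm1}\ll1+|\lambda_1(1,p)|$, we get $\sigma_p(t)\ll p^{-2}X^{2\varepsilon}$. This proves \eqref{gram} and the lemma.

\section{Estimation of $\mathcal I$: Final analysis}

\subsection{Estimating the character sums}

In this subsection $p$ is an odd prime and $F$ is any function on $\B(p)^2$. For $\kappa\in G(\F_p)$ put $F^\kappa(B,B')=F(\kappa B,\kappa B')$. Define
$$
\hat F(c,\theta;c',\theta')=\E_{z,z'}F(B(z,\theta),B(z',\theta'))\,e_p(c'z'-cz).
$$
For a character $\chi$ modulo $p$ and $\theta\neq\theta'$ set
\begin{align*}
S_\chi[F](\theta,\theta')&=\sideset{}{^\star}\sum_c\hat F(c,\theta;c,\theta')\,\chi\left(\frac{[\theta,\theta']}{c\theta\cdot c\theta'}\right),\\
\mathcal A_\chi(F)&=\E_\kappa\E_{\theta\neq\theta'}\left|S_\chi[F^\kappa](\theta,\theta')\right|^2.
\end{align*}
A change of variables shows that
\begin{align}\label{equiv}
S_\chi[F^\kappa](\theta,\theta')=\bar\chi(\det\gamma)\,S_\chi[F](\gamma\theta,\gamma\theta')\qquad\text{for }\kappa=\begin{pmatrix}\gamma&z\\0&1\end{pmatrix}.
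\end{align}

\begin{lemma}\label{first}
We have $\sum_{\chi\neq1}\mathcal A_\chi(F)\ll\E_{B,B'}|F(B,B')|^2$.
\end{lemma}

We first prove this bound for a single $\chi\ne1$. By \eqref{equiv} we may take $\theta,\theta'$ to be the two coordinate directions. Let $F_0(\alpha,\beta)$ be the value of $F$ at the flags with points $(1,0,\alpha)$ and $(0,1,\beta)$, and with lines passing through $(0,0,1)$. The sum over $c$ is a product of two Gauss sums. Evaluate it, and group the pairs $(z,z')$ by the point where their two lines meet. We find that $S_\chi[F]$ is, up to a constant of modulus one, the average over all translations of $F$ of
$$
\frac1p\sum_{\alpha,\beta}\bar\chi(\alpha\beta)F_0(\alpha,\beta).
$$
So $\mathcal A_\chi(F)$ is at most the mean square of this expression over all $F^\kappa$. The transposes of the translations act by shifting $(\alpha,\beta)$. Convolution with $p^{-1}\bar\chi(\alpha\beta)$ on $\F_p^2$ has norm one, so the mean square over these shifts is at most $\E|F_0|^2$. Finally, the pairs of flags occurring in $F_0$ lie in the generic orbit, which is a positive proportion of $\B(p)^2$. Hence $\mathcal A_\chi(F)\ll\E|F|^2$.

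Now split $F=\sum_\tau F_\tau$ into isotypic components under $G(\F_p)$. The Hermitian form $\mathcal A_\chi$ is invariant, so $\mathcal A_\chi(F)=\sum_\tau\mathcal A_\chi(F_\tau)$. By \eqref{equiv}, the functional $S_\chi[\,\cdot\,](\theta,\theta')$ is invariant under translations and transforms under $\diag(t,t,1)$ by $\bar\chi^2(t)$. At most three characters of this torus occur in the coinvariants of an irreducible $\tau$ under the translations. Indeed, by Harish-Chandra theory \cite{DM}, each is determined by a member of the cuspidal support of $\tau$. So for each $\tau$ at most six $\chi$ have $\mathcal A_\chi(F_\tau)\neq0$, and the lemma follows.

\medskip

The second estimate pairs the four flags differently. For functions $\rho,\rho'$ on $\B(p)^2$ define
$$
\mathcal C(\rho,\rho')=(p-1)\,\E_\kappa\E_{\theta\neq\theta'}\sum_{\substack{c,c'\\ c\theta\cdot c\theta'=c'\theta\cdot c'\theta'\neq0}}\widehat{\rho^\kappa}(c,\theta;c',\theta)\,\overline{\widehat{\rho'^\kappa}(c,\theta';c',\theta')}.
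$$
Open the square in $\mathcal A_\chi$ and sum over all $\chi$. This shows that one and the same linear functional on functions of four flags takes
\begin{align}\label{cross}
\begin{split}
F(B_1,B_2)\overline{F(B_3,B_4)}&\quad\text{to}\quad\sum_\chi\mathcal A_\chi(F),\\
\rho(B_1,B_3)\overline{\rho'(B_2,B_4)}&\quad\text{to}\quad\mathcal C(\rho,\rho').
\end{split}
\end{align}
Introduce the Hilbert norm
$$
\|\rho\|_*^2=\E_{B,B'}|\rho(B,B')|^2+\frac1p\,\E_{B\sim B'}|\rho(B,B')|^2+\frac1p\,\E_B|\rho(B,B)|^2,
$$
where $B\sim B'$ means that the two flags have the same line.

\begin{lemma}\label{second}
We have $\mathcal C(\rho,\rho')\ll\|\rho\|_*\|\rho'\|_*$.
\end{lemma}

View $\theta$ as the point $(\theta,0)$ of $\mathbb P^2(\F_p)$. Identify each point $x\neq\theta$ with the flag formed by $x$ and the line joining it to $\theta$. Let $\mathcal H$ be the space of functions of such $x$, each point having mass $p^{-2}$. Restricting $\rho$ gives $\rho_\theta\in\mathcal H\otimes\mathcal H$. Two of these flags are in generic position unless their lines coincide, which has probability $O(1/p)$. Hence
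\begin{align}\label{rhotheta}
\E_\kappa\|\rho^\kappa_\theta\|^2\ll\|\rho\|_*^2 .
\end{align}

Consider first the terms of $\mathcal C$ with $c'\neq\pm c$. Then $c,c'$ must be linearly independent, and the summation condition matches each $\theta$ with at most one $\theta'$, and conversely. This gains a factor $1/p$ in the average over $\theta\neq\theta'$. By Cauchy, Parseval and \eqref{rhotheta}, these terms contribute $O(\|\rho\|_*\|\rho'\|_*)$. For the terms $c'=\pm c$ it is enough, by Cauchy, to prove for a fixed $\theta$ that
\begin{align}\label{pm}
(p+1)\,\E_\kappa\sum_{c\theta\neq0}\left|\widehat{\rho^\kappa}(c,\theta;\pm c,\theta)\right|^2\ll\|\rho\|_*^2 .
\end{align}

Let $\nu$ run over linear forms defining the $p+1$ lines through $\theta$. For each $\nu$ let $l$ run over representatives of the linear forms modulo $\nu$ with $l(\theta)\neq0$. Define $v_{\nu,l}\in\mathcal H$ by $v_{\nu,l}(x)=e_p(l(x)/\nu(x))$ if $\nu(x)\neq0$, and by zero otherwise. The stabilizer of $\theta$ permutes the lines $\nu$ transitively, and permutes these vectors up to constants of modulus one. So the left side of \eqref{pm}, for the signs $+$ and $-$ respectively, equals
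$$
\E_\kappa\sum_{\nu,l}|\langle\rho^\kappa_\theta,v_{\nu,l}\otimes\bar v_{\nu,l}\rangle|^2\qquad\text{and}\qquad
\E_\kappa\sum_{\nu,l}|\langle\rho^\kappa_\theta,v_{\nu,l}\otimes v_{\nu,l}\rangle|^2 .
$$

For fixed $\nu$ the $v_{\nu,l}$ are orthonormal, and so are their pointwise squares. Let $v=v_{\nu,l}$ and $v'=v_{\nu',l'}$ with $\nu\neq\nu'$. On any other line $\{x_0+t\theta\}$ through $\theta$, they are multiples of additive characters of $t$, with frequencies $l(\theta)/\nu(x_0)$ and $l'(\theta)/\nu'(x_0)$. These agree on exactly one line. It follows that
$$
|\langle v,v'\rangle|=p^{-1},\qquad \langle v,v'\rangle^2=p^{-1}\langle v^2,v'^2\rangle .
$$
By the second identity, the Gram matrix of the vectors $v\otimes v$ has off-diagonal blocks of norm at most $1/p$. Its norm is thus at most $2$, and \eqref{rhotheta} settles the minus sign.

By the first identity, the off-diagonal blocks of the Gram matrix of the $v\otimes\bar v$ have all entries equal to $p^{-2}$. So its quadratic form is at most the identity on coefficient vectors of sum zero. Separating the mean, we obtain
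$$
\sum_{\nu,l}|\langle\rho_\theta,v_{\nu,l}\otimes\bar v_{\nu,l}\rangle|^2\leq\|\rho_\theta\|^2+\frac1{p^3-p}\Big|\sum_{\nu,l}\langle\rho_\theta,v_{\nu,l}\otimes\bar v_{\nu,l}\rangle\Big|^2 .
$$
For each $\nu$, the last sum over $l$ is an average of $\rho(B,B)$ minus an average of $\rho(B,B')$ with $B\sim B'$. After averaging over $\kappa$, the last term is therefore bounded by a constant times the second and third terms of $\|\rho\|_*^2$. This proves \eqref{pm} and the lemma.

\subsection{Splitting the modulus}

We return to \eqref{defF}. At a prime $p|r$ where $\theta\neq\theta'$, the argument of the additive character is a unit, because $(\xi,r)=1$. We expand it in multiplicative characters. The trivial character has coefficient $-1/(p-1)$, and the others have coefficients of modulus $\sqrt p/(p-1)$.

For a factorization $r=dd'd''$, let $\Theta$ be the set of pairs $(\theta,\theta')$ that differ modulo every $p|dd'$ and agree modulo $d''$. Then $|\Theta|\asymp r^2/d''$, and
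\begin{align}\label{expand}
\mathcal F(g,g')=\sum_{r=dd'd''}\;\sideset{}{^\star}\sum_{\chi\bmod d}\gamma_\chi\;\E_\Theta\,S_\chi(\theta,\theta')(g)\,\beta(\theta,\theta')(g'),\qquad \gamma_\chi\ll\frac{d^{1/2}}r .
\end{align}
Here $\chi$ is primitive, $\beta(\theta,\theta')=f_\theta\overline{f_{\theta'}}$, and
$$
S_\chi(\theta,\theta')=\sideset{}{^\star}\sum_{c\bmod r}\hat k(c,\theta)\,\overline{\hat k(c,\theta')}\;\chi\left(\frac{[\theta,\theta']}{c\theta\cdot c\theta'}\right).
$$
These functions are admissible of level $r^2$ and do not depend on $s$. They transform under $K_0(r)$ as in \eqref{equiv}.

\begin{lemma}\label{key}
For every factorization $r=dd'd''$,
$$
\sideset{}{^\star}\sum_{\chi\bmod d}\E_\Theta\|S_\chi(\theta,\theta')\|^2\lesssim d^{-3/4}.
$$
\end{lemma}

Fix $(\theta,\theta')$ modulo $d'd''$. At a prime $p|d'd''$, inclusion--exclusion expresses the condition on $c$ through at most four subgroups of $\F_p^2$. The sum of $\hat F(c,\theta;c,\theta')$ over a subgroup is an average of values of $F$. By Minkowski's inequality it is therefore enough to fix $C,C'\in\B(d'd'')$, to put
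$$
F_g(B,B')=k_{B,C}(g)\overline{k_{B',C'}(g)}\qquad(B,B'\in\B(d)),
$$
and to bound
$$
\Sigma=\int_{[G]}\Big(\bigotimes_{p|d}\sum_{\chi_p\neq1}\mathcal A_{\chi_p}\Big)(F_g)\,dg .
$$
The tensor product is one of positive semidefinite Hermitian forms. The averages over $\kappa$ could be inserted because $F_g^\kappa=F_{g\kappa}$.

Write $d=d_1d_2$. At the primes dividing $d_2$ apply Lemma \ref{first}. At those dividing $d_1$ add the trivial character and use \eqref{cross}. The averages over the two flags modulo $d_2$ then separate, and we get
$$
\Sigma\ll\int_{[G]}\Big(\bigotimes_{p|d_1}\mathcal C\Big)(\rho_g,\rho'_g)\,dg,\qquad
\rho_g(B_1,B_1')=\E_{B_2\in\B(d_2)}k_{B_1,B_2,C}(g)\overline{k_{B_1',B_2,C}(g)},
$$
where $\rho_g'$ is defined with $C'$ in place of $C$. Norms of sesquilinear forms on Hilbert spaces multiply under tensor products. So by Lemma \ref{second} and Cauchy it suffices to bound $\int\|\rho_g\|_*^2\,dg$, where $\|\cdot\|_*$ is now the tensor product norm.

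This integral is a sum of at most $3^J$ terms. Each is, for some $\ell|d_1$, equal to $\ell^{-1}$ times an average over certain $C_1,C_2\in\B(\ell)$ of
$$
\int_{[G]}\E_{B,B'\in\B(d_1/\ell)}\left|\E_{B_2}k_{B,B_2,C_1}\overline{k_{B',B_2,C_2}}\right|^2dg,
$$
where we have suppressed $C$. Opening the square, we rewrite this as
$$
\E_{B_2,B_2'}\left\langle\E_Bk_{B,B_2,C_1}\overline{k_{B,B_2',C_1}},\;\E_{B'}k_{B',B_2,C_2}\overline{k_{B',B_2',C_2}}\right\rangle .
$$
By Cauchy and Lemma \ref{partial} it is $\lesssim\ell/d_1+d_2^{-3}$. Hence
\begin{align}\label{twoterms}
\Sigma\lesssim d_1^{-1}+d_2^{-3}.
\end{align}
All prime factors of $d$ are at most $2P$, so we can choose $d^{1/4}\leq d_2\leq 2Pd^{1/4}$. This proves the lemma.

\begin{remark}\label{split}
If $d_1=1$ or $d_2=1$, so that only one of Lemmas \ref{first} and \ref{second} is used, then \eqref{twoterms} gives just $\Sigma\lesssim1$. That would lead to the saving $1/14$ in the theorem. The expected size of $\Sigma$ is $1/d$.
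\end{remark}

\subsection{Conclusion of the proof}

By Lemmas \ref{hecke} and \ref{key} we can choose a prime $s$ with $X^{1/10}<s\leq2X^{1/10}$ such that, for each of the $3^J$ factorizations of $r$,
\begin{align}\label{choose-s}
\sideset{}{^\star}\sum_\chi\E_\Theta\|T_sS_\chi^{\gen}\|^2\lesssim s^{-2}d^{-3/4}.
\end{align}
Then $r^5s^2\asymp X$, which means that $w\asymp1/r$. Insert \eqref{expand} in $\mathcal I$, fix a factorization, and split $S_\chi$ into its three spectral components. By \eqref{equiv} the functions
$$
\Xi^{\bullet}=\Big(\sideset{}{^\star}\sum_\chi\E_\Theta|T_sS_\chi^{\bullet}|^2\Big)^{1/2},\qquad\bullet\in\{\gen,\dg\},
$$
are fixed by $K_0(r)$, so Lemma \ref{restrict} applies to them. We omit the factor $\|f\|_\infty^2$ in the next three estimates.

\emph{The constant part.} By Lemma \ref{hecke} each $S_\chi^{\ch}(\theta,\theta')$ is constant. For $d>1$ it vanishes, as we see by taking $\gamma$ in \eqref{equiv} to fix both $\theta$ and $\theta'$. For $d=1$ the contribution to $\mathcal I$ is $\lesssim1/r$, by Lemma \ref{key}.

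\emph{The generic part.} By Cauchy, Lemma \ref{restrict} and \eqref{choose-s}, the contribution is
$$
\ll\frac dr\|\Xi^{\gen}\|\lesssim r^{-3/8}s^{-1}.
$$

\emph{The degenerate part.} Here $T_s$ saves only $s^{-1/2}$. We compensate by showing that different $\chi$ see essentially different parts of $\beta$.

Fix $p|d$. By \eqref{equiv}, each $T_sS_\chi^{\dg}(\theta,\theta')$ is fixed by the elements of $K_p$ that reduce to translations modulo $p$, and $\diag(t,t,1)$ multiplies it by $\bar\chi_p^2(t)$. Consider the vectors in $I(\omega_p)$ with the first property. If there are any nonzero ones, then $\omega_p$ defines a character of $\F_p^\times$, and the two Bruhat cells split them into two spaces. One is a line on which $SL(2,\F_p)$ acts trivially. The other is the principal series of $GL(2,\F_p)$ induced from $(\omega_p,\omega_p^{-2})$. On the latter $\diag(t,t,1)$ acts by $\omega_p^{-1}(t)$, which forces $\omega_p=\chi_p^2$ on $\F_p^\times$.

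So the span of the $T_sS_\chi^{\dg}(\theta,\theta')$ involves only the trivial representation of $SL(2,\F_p)$ and the constituents of the principal series with parameter $\chi_p^{\pm6}$. Let $Q_{\chi_p}$ be the orthogonal projection of $\ell^2(\Theta)$ onto these isotypic components, and put $Q_\chi=\prod_{p|d}Q_{\chi_p}$. By equivariance we may replace $\beta$ by $Q_\chi\beta$.

A nontrivial irreducible representation occurs for at most $12$ characters $\chi_p$. Hence $\sum_{\chi_p}Q_{\chi_p}\leq12+pR_p$, where $R_p$ is the average over $SL(2,\F_p)$. At the prime $p$ we have $\sum_\theta f_\theta=p^{1/2}\lambda_2(p)f$, so for any two $p$-spherical vectors $f',f''\in\pi_2$,
$$
\E_{\theta\neq\theta'}f'_\theta\overline{f''_{\theta'}}=\frac1{p(p+1)}\Big(p|\lambda_2(p)|^2f'\overline{f''}-\sum_\theta f'_\theta\overline{f''_\theta}\Big).
$$
Since $|\lambda_2(p)|\leq2p^{7/64}$ by \cite{KS}, the coefficients on the right have absolute sum $O(p^{-1/2})$. It follows that $(\prod_{p|\ell}R_p)\beta\ll\ell^{-1/2}$ pointwise for every $\ell|d$. Therefore $\sum_\chi\E_\Theta|Q_\chi\beta|^2\ll1$. By Cauchy, Lemma \ref{restrict}, \eqref{gap} and Lemma \ref{key}, the degenerate part contributes
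$$
\ll\frac{d^{1/2}}r\|\Xi^{\dg}\|\lesssim r^{-7/8}s^{-1/2}.
$$

\medskip

Adding the three parts, and recalling that $r\asymp X^{4/25}$ and $s\asymp X^{1/10}$, we obtain
$$
\mathcal I\lesssim\|f\|_\infty^2\left(\frac1r+\frac1{r^{3/8}s}+\frac1{r^{7/8}s^{1/2}}\right)\ll\|f\|_\infty^2X^{-4/25}.
$$
Lemma \ref{lower} now gives $D_h(X)\ll(2+h/X)^AX^{23/25+O(1/J)}$. Theorem \ref{main} follows on taking $J$ large.

\end{document}
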